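\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\image}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ab}[1]{#1_{\mathrm{ab}}}
\newcommand{\ov}[1]{\overline{#1}}

\newtheorem*{ThmA*}{Theorem~A}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}

\numberwithin{equation}{section}

\title[Homology of completely simple semigroups]{A short computation of the
homology of completely simple semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steinberg determined the Eilenberg--Mac Lane homology of every completely simple
semigroup by constructing an equivariant classifying space. I give a short
algebraic proof of his theorem. It shows that a chain complex for the semigroup
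can be obtained from one for its maximal subgroup by deleting some basis
elements in degree one.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to derive Steinberg's formula~\cite{Steinberg} for
the homology of a completely simple semigroup directly from the definition of
homology. Steinberg's proof is topological and rests on the theory of
equivariant classifying spaces of monoids from~\cite{GraySteinberg}. He also
outlines an algebraic argument, which stops short of the theorem because a
connecting homomorphism is left unidentified. The proof below needs no topology
and no homology with nontrivial coefficients, and the map in question arises
from an inclusion of chain complexes.

Before Steinberg's work, Nico~\cite{Nico} had studied the cohomology of these
semigroups, and Ay\i k, Campbell, O'Connor and Ru\v{s}kuc~\cite{ACOR} had found
the second homology group in the finite case. Gray and Pride~\cite{GrayPride}
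had compared resolutions over the semigroup and over its maximal subgroup in
order to study finiteness conditions. For more recent computations of the
homology and homotopy types of finite semigroups,
see~\cite{Sweeney,MartinianSteinberg,BenBassat}.

By Rees's theorem~\cite{Rees,CP}, the completely simple semigroups are, up to
isomorphism, the semigroups $S=\mathcal M(G,A,B,C)$ defined as follows. One is
given a group $G$, nonempty sets $A$ and $B$, and a matrix
$C\colon B\times A\to G$, and $S$ is the set $A\times G\times B$ with product
\[(a,g,b)(a',g',b')=(a,gC_{ba'}g',b').\]
The matrix can always be taken to be \emph{normalized} at chosen indices
$a_0\in A$ and $b_0\in B$, meaning that row $b_0$ and column $a_0$ contain only
the identity $1_G$. None of $G$, $A$, $B$ is assumed to be finite.

Let $M=S^1$ be the result of adjoining a new identity $1$ to $S$, and let
$R=\Z M$. The homology of $S$ is $H_n(S)=\Tor_n^R(\Z,\Z)$, where $M$ acts
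trivially on $\Z$. In other words, write $V_M=\Z\otimes_R V$ for the
coinvariants of a left $R$-module $V$. Then $H_n(S)=H_n(P_M)$ for any projective
resolution $P$ of $\Z$ over $R$.

Here is the theorem to be proved, with $\ab G=G/[G,G]$.

\begin{ThmA*}[Steinberg]
Suppose that $S=\mathcal M(G,A,B,C)$, with $C$ normalized at $a_0$ and $b_0$.
Write $\ov A=A\setminus\{a_0\}$ and $\ov B=B\setminus\{b_0\}$, and define a
homomorphism $\psi\colon\Z[\ov A\times\ov B]\to\ab G$ on the basis by
$\psi(a,b)=C_{ba}[G,G]$. Then
\[
H_n(S)\cong
\begin{cases}
\Z, & n=0,\\
\coker\psi, & n=1,\\
H_2(G)\oplus\ker\psi, & n=2,\\
H_n(G), & n\geq 3.
\end{cases}
\]
If $\psi$ has finite image, for instance if $G$ is finite or all entries of $C$
equal $1_G$, then $H_2(S)\cong H_2(G)\oplus\Z[\ov A\times\ov B]$.
\end{ThmA*}

The idea of the proof is this. Take a free resolution over $\Z G$ that has a
basis element in degree one for each entry $C_{ba}$ with
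$(a,b)\in\ov A\times\ov B$, and induce it up to $R$. Let $e$ be the idempotent
$(a_0,1_G,b_0)$. The differential on these basis elements factors through the
projective module $R(1-e)$. Absorbing them into copies of $R(1-e)$ turns the
induced complex into a resolution of $\Z$. Since $R(1-e)$ has zero coinvariants,
the effect on the complex that computes homology is just to delete them.

Two ingredients are borrowed from~\cite{Steinberg}. The induced complex appears
in the algebraic sketch in Section~3 of that paper. The degree one part of my
resolution is a variant of the graph $\Gamma_S(Y)$ used in its Section~4 to
study finiteness properties, which consists of Cayley graphs of $G$ whose
generators include the entries of $C$, joined by extra edges. What I add is the
use of $R(1-e)$ in place of the free module carried by those edges, and the
resulting description of a complex for $S$ as a quotient of a complex for $G$.

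\section{Two projective modules}

Keep the notation of Theorem~A, and put
\[e=(a_0,1_G,b_0),\qquad u_a=(a,1_G,b_0),\qquad v_b=(a_0,1_G,b).\]
Identify $g\in G$ with $(a_0,g,b_0)$, so that $e$ is the identity of $G$. Then
$(a,g,b)=u_agv_b$ and $v_bu_a=C_{ba}$, and normalization gives $eu_a=e=v_be$.
Hence
\begin{equation}\label{eq:key}
v_b(1-e)u_a=C_{ba}-e.
\end{equation}

Both summands of $R=Re\oplus R(1-e)$ are projective left $R$-modules. The
augmentation $R\to\Z$ sends $e$ to $1$ and $1-e$ to $0$, so
\begin{equation}\label{eq:coinv}
(Re)_M=\Z\qquad\text{and}\qquad (R(1-e))_M=0.
\end{equation}
The right action of $G$ on $Re$ induces the trivial action on $(Re)_M$.

\begin{Lemma}\label{l:bases}
The right $\Z G$-module $Re$ is free on $\{u_a\mid a\in A\}$. As an abelian
group,
\[R(1-e)=\Z(1-e)\oplus\bigoplus_{b\in\ov B}Re\,v_b(1-e),\]
and for $b\in\ov B$ the map $r\mapsto rv_b(1-e)$ is injective on $Re$.
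\end{Lemma}

\begin{proof}
The set $Me$ consists of the distinct elements $u_ag=(a,g,b_0)$, which gives the
first claim. The group $R(1-e)$ is spanned by $1-e$ and the elements
\[u_agv_b(1-e)=(a,g,b)-(a,g,b_0),\]
of which those with $b=b_0$ vanish. The remaining ones, together with $1-e$, are
linearly independent, because their first terms are distinct elements of
$M\setminus Me$ and their second terms lie in $Me$.
\end{proof}

\section{The homology computation}

Fix a generating set $Y$ of $G$; one may take $Y=G$. The elements $y-e$ with
$y\in Y$ generate the augmentation ideal $I$ of $\Z G$ as a left ideal. So there
is a free resolution $F$ of $\Z$ over $\Z G$ in which $F_0=\Z G$, and $F_1$ has
a basis consisting of symbols $t_y$, for $y\in Y$, and $t_{ab}$, for
$(a,b)\in\ov A\times\ov B$, with
\[dt_y=y-e,\qquad dt_{ab}=C_{ba}-e.\]
The complex $D=\Z\otimes_{\Z G}F$ computes the homology of $G$, and its
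differential $D_1\to D_0$ is zero. Thus the subgroup
$W\cong\Z[\ov A\times\ov B]$ of $D_1$ with basis the $t_{ab}$ is a subcomplex,
concentrated in degree one.

\begin{Thm}\label{t:delete}
There is a projective resolution $P$ of $\Z$ over $R$ with $P_M\cong D/W$.
\end{Thm}

\begin{proof}
Let $Q=Re\otimes_{\Z G}F$. Each $Q_n$ is a direct sum of copies of $Re$, hence
is projective. Also $Q_0=Re$, and $Q_M=D$ by~\eqref{eq:coinv}. By
Lemma~\ref{l:bases}, $Q=\bigoplus_{a\in A}u_a\otimes F$ as a complex of abelian
groups. Therefore $Q$ is exact in positive degrees and
$Q_0=dQ_1\oplus\bigoplus_{a\in A}\Z u_a$. As $u_{a_0}=e$, the augmentation
$\varepsilon\colon Q_0\to\Z$ has kernel
\begin{equation}\label{eq:kernel}
\ker\varepsilon=dQ_1\oplus\bigoplus_{a\in\ov A}\Z(u_a-e).
\end{equation}

Now enlarge $Q_1$ to the projective module
\[P_1=\bigoplus_{y\in Y}Re\,t_y\oplus\bigoplus_{a\in\ov A}R(1-e)\,t_a,\]
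where the $t_a$ are new symbols, by identifying $rt_{ab}$ with $rv_b(1-e)t_a$
for $r\in Re$. Lemma~\ref{l:bases} says that this embeds $Q_1$ as a submodule of
$P_1$ and that, as abelian groups,
\begin{equation}\label{eq:enlarge}
P_1=Q_1\oplus\bigoplus_{a\in\ov A}\Z(1-e)t_a.
\end{equation}
Define an $R$-linear map $d\colon P_1\to Q_0$ by $d(rt_y)=r(y-e)$ for $r\in Re$
and $d(rt_a)=ru_a$ for $r\in R(1-e)$. By~\eqref{eq:key}, it extends the
differential of $Q_1$, and it sends $(1-e)t_a$ to $u_a-e$. So it maps the second
summand of~\eqref{eq:enlarge} isomorphically onto the second summand
of~\eqref{eq:kernel}. Its image is therefore $\ker\varepsilon$, and its kernel
is that of $Q_1\to Q_0$, namely $dQ_2$. Thus
\[\cdots\longrightarrow Q_3\longrightarrow Q_2\longrightarrow P_1
\longrightarrow Q_0\xrightarrow{\ \varepsilon\ }\Z\longrightarrow 0\]
is a projective resolution; call it $P$.

The inclusion $Q\subseteq P$ induces a chain map $D=Q_M\to P_M$, which is the
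identity outside degree one. By~\eqref{eq:coinv}, $(P_1)_M$ is free abelian on
the $t_y$, and the chain map fixes each $t_y$ and kills each $t_{ab}$. Hence it
is surjective with kernel $W$.
\end{proof}

For example, let $S$ be the $2\times 2$ rectangular band, so that $G$ is trivial
and $|A|=|B|=2$. With $Y=\emptyset$ and the shortest choice of $F$, the
resolution is
\[0\longrightarrow Re\longrightarrow R(1-e)\longrightarrow Re\longrightarrow\Z
\longrightarrow 0.\]
Its coinvariants $\Z,0,\Z$ are the homology groups of the $2$-sphere. Up to a
change of sides and the removal of a contractible summand, this is the
resolution found by Fiedorowicz~\cite{Fiedorowicz}.

\begin{proof}[Proof of Theorem~A]
By Theorem~\ref{t:delete}, the long exact sequence of
$0\to W\to D\to D/W\to 0$ gives $H_n(S)\cong H_n(G)$ for $n\neq 1,2$, together
with an exact sequence
\[0\longrightarrow H_2(G)\longrightarrow H_2(S)\longrightarrow W
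\longrightarrow H_1(G)\longrightarrow H_1(S)\longrightarrow 0,\]
in which $W\to H_1(G)$ is induced by the inclusion $W\subseteq D_1$. Since
$d$ identifies $F_1/dF_2$ with $I$, we have
\[H_1(G)=D_1/dD_2\cong\Z\otimes_{\Z G}I=I/I^2\cong\ab G,\]
where the last isomorphism is the standard one, $g-e+I^2\mapsto g[G,G]$
\cite[Theorem~6.1.11]{Weibel}. The class of $t_{ab}$ goes to $C_{ba}[G,G]$, and
so $W\to H_1(G)$ is $\psi$.

It follows that $H_1(S)\cong\coker\psi$ and that $H_2(S)/H_2(G)\cong\ker\psi$.
A subgroup of a free abelian group is free, so
$H_2(S)\cong H_2(G)\oplus\ker\psi$. Finally, if $\image\psi$ is finite, then
$\mathbb Q\otimes\ker\psi=\mathbb Q\otimes W$. The free abelian groups
$\ker\psi$ and $W$ then have the same rank and are isomorphic.
\end{proof}

\subsection*{Cohomology}
The same complex yields the description of $H^n(S)=\Ext^n_R(\Z,\Z)$ stated
in~\cite[Section~3]{Steinberg}. Indeed, $\Hom_R(P,\Z)=\Hom_{\Z}(D/W,\Z)$, and
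$W$ is a direct summand of $D_1$. Dualizing $0\to W\to D\to D/W\to 0$ therefore
gives $H^n(S)\cong H^n(G)$ for $n\geq 3$ and an exact sequence
\[0\to H^1(S)\to\Hom_{\Z}(\ab G,\Z)\xrightarrow{\psi^*}\Z^{\ov A\times\ov B}
\to H^2(S)\to H^2(G)\to 0.\]

Steinberg suspected that $H^2(S)$ need not be isomorphic to
$\coker\psi^*\oplus H^2(G)$, and an example with eight elements confirms this.
Let $|G|=|A|=|B|=2$, and let the entry of $C$ outside row $b_0$ and column $a_0$
generate $G$. Theorem~A gives $H_1(S)=0$ and $H_2(S)\cong\Z$, so
$H^2(S)\cong\Z$ by the universal coefficient theorem. On the other hand,
$\coker\psi^*\oplus H^2(G)\cong\Z\oplus\Z/2\Z$.

\begin{thebibliography}{99}

\bibitem{ACOR}
H.~Ay\i k, C.~M. Campbell, J.~J. O'Connor and N.~Ru\v{s}kuc,
\emph{On the efficiency of finite simple semigroups},
Turkish J. Math. \textbf{24} (2000), 129--146.

\bibitem{BenBassat}
O.~Ben-Bassat, \emph{On a conjecture of Fiedorowicz}, arXiv:2610.38760 (2026).

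\bibitem{CP}
A.~H. Clifford and G.~B. Preston, \emph{The algebraic theory of semigroups,
Vol.~I}, Mathematical Surveys 7, American Mathematical Society, 1961.

\bibitem{Fiedorowicz}
Z.~Fiedorowicz, \emph{A counterexample to a group completion conjecture of
J.~C.~Moore}, Algebr. Geom. Topol. \textbf{2} (2002), 33--35.

\bibitem{GrayPride}
R.~Gray and S.~J. Pride, \emph{Homological finiteness properties of monoids,
their ideals and maximal subgroups},
J. Pure Appl. Algebra \textbf{215} (2011), 3005--3024.

\bibitem{GraySteinberg}
R.~D. Gray and B.~Steinberg, \emph{Topological finiteness properties of monoids,
I: Foundations}, Algebr. Geom. Topol. \textbf{22} (2022), 3083--3170.

\bibitem{MartinianSteinberg}
A.~Martinian and B.~Steinberg, \emph{Realizing wedges of Moore spaces as
classifying spaces of finite semigroups}, arXiv:2511.12657 (2025).

\bibitem{Nico}
W.~R. Nico, \emph{On the cohomology of finite semigroups},
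J. Algebra \textbf{11} (1969), 598--612.

\bibitem{Rees}
D.~Rees, \emph{On semi-groups},
Proc. Cambridge Philos. Soc. \textbf{36} (1940), 387--400.

\bibitem{Steinberg}
B.~Steinberg, \emph{The homology of completely simple semigroups},
arXiv:2405.06594 (2024).

\bibitem{Sweeney}
D.~Sweeney, \emph{Homotopy types of small semigroups}, arXiv:2502.05276 (2025).

\bibitem{Weibel}
C.~A. Weibel, \emph{An introduction to homological algebra}, Cambridge Studies
in Advanced Mathematics 38, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
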